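\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\newcommand\X{\mathbb{X}}
\newcommand\PP{\mathbb{P}}
\newcommand\CC{\mathbb{C}}
\newcommand\cA{\mathcal{A}}
\newcommand\cB{\mathcal{B}}
\newcommand\cE{\mathcal{E}}
\newcommand\cF{\mathcal{F}}
\newcommand\cH{\mathcal{H}}
\newcommand\cM{\mathcal{M}}
\newcommand\cN{\mathcal{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cP{\mathcal{P}}
\newcommand\cU{\mathcal{U}}
\newcommand\cW{\mathcal{W}}
\newcommand\eps{\varepsilon}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\RHom}{RHom}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\SU}{SU}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\coh}{coh}
\DeclareMathOperator{\Sub}{Sub}
\DeclareMathOperator{\Quot}{Quot}
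\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\ch}{ch}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\begin{document}
\title{The Optimal Lower Bound in the Quantum Horn Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

The purpose of this paper is to sharpen Belkale's quantum Horn theorem \cite{bq} to a best possible inequality. According to that theorem, a Gromov--Witten number of a Grassmannian is nonzero exactly when a certain space of unitary local systems is nonempty. We determine, for every $m$, the least value that the Gromov--Witten number takes when this space has dimension $m$.

\subsection{Quantum cohomology and unitary local systems}\label{intro}
Choose integers $0<r<n$ and $d\geq0$, a set $S=\{p_1,\dots,p_s\}$ of points of $\PP^1$, and partitions $\lambda^1,\dots,\lambda^s$ inside the $r\times(n-r)$ rectangle, with
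\[
|\lambda^1|+\dots+|\lambda^s|=r(n-r)+dn .
\]
The Gromov--Witten number
\[
c=\langle\sigma_{\lambda^1},\dots,\sigma_{\lambda^s}\rangle_d
\]
counts the maps $\PP^1\to\Gr(r,n)$ of degree $d$ which send each $p_j$ into a general translate of the Schubert variety of $\lambda^j$.

Let $\bar A(\lambda)$ be the conjugacy class in $\SU(r)$ with eigenvalues
\[
\exp\Bigl(2\pi i\,\frac{\lambda_a-|\lambda|/r}{n-r}\Bigr),\qquad a=1,\dots,r,
\]
and put $\zeta_r=\exp(2\pi i/r)$. Let $M$ be the space of solutions of
\[
A^{(1)}\cdots A^{(s)}=I,\qquad A^{(1)}\in\zeta_r^d\bar A(\lambda^1),\qquad A^{(j)}\in\bar A(\lambda^j)\quad(j\geq2),
\]
up to simultaneous conjugation. Its points are unitary local systems on $\PP^1\setminus S$. The main theorem of \cite{bq} is the following.

\begin{theorem}[Belkale]\label{old}
We have $c\geq1$ if and only if $M\neq\emptyset$.
\end{theorem}

By the Mehta--Seshadri theorem \cite{MS}, $M$ is a projective moduli space of parabolic bundles. Witten \cite{witten} and Agnihotri \cite{agni} showed that $c=h^0(M,\Theta)$ for a natural ample line bundle $\Theta$. This dictionary is explained in \cite[\S4 of the 2003 version]{bq}.

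\subsection{The main results}
Put $f(0)=1$, $f(1)=2$, and
\[
f(m)=\Bigl\lceil\frac{m+1}{2}+\sqrt{m-1}\,\Bigr\rceil\qquad(m\geq2).
\]
The first values, for $m=0,\dots,10$, are $1,2,3,4,5,5,6,7,8,8,9$.

\begin{theorem}\label{main}
If $M$ is nonempty and of complex dimension $m$, then
\[
\langle\sigma_{\lambda^1},\dots,\sigma_{\lambda^s}\rangle_d\ \geq\ f(m).
\]
For every $m\geq0$ there is a choice of the data for which $\dim M=m$ and equality holds.
\end{theorem}

The bound does not involve $r$, $n$, $d$ or $s$. It shows that the natural guess $c\geq m+1$ is true for $c\leq4$ and first fails at $c=m=5$. The failure has a single cause. Let $M'$ be the space attached to the conjugate partitions on $\Gr(n-r,n)$.

\begin{theorem}\label{second}
Suppose that $M$ and $M'$ both contain irreducible local systems, and that $\dim M'\neq2$. Then $c\geq\dim M+1$.
\end{theorem}

For $d=0$ and $s=3$, the numbers $h^0(M,\Theta^N)$ are stretched Littlewood--Richardson coefficients, and every such sequence arises in this way. Theorem \ref{main} therefore gives the following.

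\begin{corollary}
If $c=c^{\nu}_{\lambda\mu}\geq1$, then the polynomial $N\mapsto c^{N\nu}_{N\lambda,N\mu}$ has degree at most $2c+1-2\sqrt{2c-1}$. Its degree is at most $c-1$ when $c\leq4$.
\end{corollary}

Earlier results in this direction treat small values of $c$ or special partitions. Theorem \ref{old} is the case $c=0$; for $d=0$ it is the saturation theorem of Knutson and Tao \cite{KT}. That $c=1$ forces $m=0$ is Fulton's conjecture. It was proved for $d=0$ by Knutson, Tao and Woodward \cite{KTW}, and its quantum form is in \cite[Remark 8.5]{BK}; see also \cite{brigid}. King, Tollu and Toumazet \cite{KTT} conjectured, for $d=0$, that $c=2$ forces $m=1$. Ikenmeyer \cite{ik} proved this, and Sherman \cite{sherman} gave a geometric proof for any $s$. For Kostka numbers, Garber, Pak and Slonim \cite{GPS} recently settled the value $3$, and showed that only finitely many stretching polynomials occur for each value; see also Prasad \cite{prasad}.

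Our extremal examples for $m\geq2$ have $s=5$ and $d=2$. We do not determine the best bound under the additional restriction $d=0$ or $s=3$.

\subsection{An overview of the methods}
A parabolic bundle $V\in M$ defines a determinantal divisor $D_V\subset M'$, which moves in a linear system of dimension $c-1$. It also defines a sheaf of rank one on $D_V$. After a reduction to the stable case we prove two things. The divisor of a very general $V$ is normal, with only ordinary double points in codimension two (Section \ref{sing}). After a modification of $V$, the sheaf determines $V$ to first order (Section \ref{recover}). Hence the fibres of $V\mapsto D_V$ have dimension at most $h^1(D_V,\cO)$. This number vanishes unless $M'$ is a surface, and on a surface it is controlled by the signature of the Euler form (Section \ref{final}). The model is the classical fact that determinantal representations of a plane curve move in its Jacobian \cite{beauville}.

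Several tools are borrowed. Counting maps by their kernels and cokernels is the method of Schofield \cite{schofield}, Belkale \cite{bq} and Sherman \cite{sherman}. The reduction to the stable case is modelled on the stable decomposition of Derksen and Weyman \cite{DW}. The vanishing of nilpotent Higgs fields on a general bundle goes back to Laumon \cite{laumon}. Lemma \ref{quant} is an instance of Teleman's quantization theorem \cite{teleman,HL}, which was applied to universal quiver representations in \cite{BBFPR,BBFR,BP}. The formula for the diagonal in Lemma \ref{surface} follows Ellingsrud and Str\o mme \cite{ES}.

\subsection{Conventions}
We work over $\CC$. \emph{Very general} means outside a countable union of proper closed substacks. Local statements on a stack are read in a smooth chart. A sheaf and its class in the Grothendieck group sometimes share a symbol. We use \emph{Hopf's lemma}: if a bilinear map $A\times B\to C$ of nonzero complex vector spaces is nonzero on every pair of nonzero vectors, then its values span a space of dimension at least $\dim A+\dim B-1$.

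\section{Formulation of the main result}

\subsection{Sheaves on weighted projective lines}
Let $\X$ be $\PP^1$ with an orbifold point of order $n_p\geq1$ at each $p\in S$ \cite{GL1}. The category $\coh\X$ is hereditary, and
\[
\Ext^1(A,B)^*=\Hom(B,\tau A),\qquad \tau A=A\otimes\omega_\X .
\]
The Euler form $\chi$ on $K_0(\X)$ is nondegenerate, and $\chi(\gamma,\gamma)\geq0$ for every class $\gamma$ of rank zero.

A vector bundle on $\X$ is a vector bundle on $\PP^1\setminus S$ with, at each $p\in S$, a chain of lattices $V_i\subseteq V_{i+1}$ satisfying $V_{i+n_p}=V_i(p)$. Morphisms respect the chains. The lengths of the $V_{i+1}/V_i$ are the \emph{multiplicities} of $V$. They are the numbers $\chi(V,T)$ for the simple torsion sheaves $T$ at $p$, so they are defined for every class, and at each $p$ they add up to the rank. The rank and the multiplicities determine a class up to a multiple of $[\cO_x]$, where $x$ is an ordinary point.

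A \emph{bundle class} is a class with positive rank and nonnegative multiplicities. These are the classes of the nonzero vector bundles. A bundle class is \emph{full} if all its multiplicities are positive. We use the following standard facts.
\begin{enumerate}
\item[(E1)] The stack $\cM(\gamma)$ of coherent sheaves of class $\gamma$, if nonempty, is smooth and irreducible of dimension $-\chi(\gamma,\gamma)$. We write $\cB(\gamma)$ for its open substack of vector bundles.
\item[(E2)] The stack $\cE(\kappa,\gamma)$ of exact sequences $0\to K\to V\to I\to0$, with $[K]=\kappa$ and $[I]=\gamma$, is a vector bundle stack over $\cM(\kappa)\times\cM(\gamma)$ of relative dimension $-\chi(\gamma,\kappa)$. So it is smooth and irreducible. Its map to $\cM(\kappa+\gamma)$ is proper, with Quot schemes as fibres. The tangent space to the fibre is $\Hom(K,I)$, and the cokernel of the differential is $\Ext^1(K,I)$.
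\end{enumerate}
Generic smoothness and (E2) give:
\begin{enumerate}
\item[(E3)] If $V\in\cM(\alpha)$ is very general and $K\subseteq V$, then $\Ext^1(K,V/K)=0$. Moreover, every sheaf of class $N\alpha$ has a subsheaf of class $N[K]$.
\end{enumerate}
For the last assertion, the proper map $\cE(N[K],N[V/K])\to\cM(N\alpha)$ is smooth at $K^{\oplus N}\subseteq V^{\oplus N}$, and hence surjective.

\subsection{Theta functions}
If $\chi(\alpha,\beta)=0$, the determinant of $\RHom(V,W)$ gives a section $\theta(V,W)$ of a line bundle on $\cM(\alpha)\times\cM(\beta)$. It vanishes exactly when $\Hom(V,W)\neq0$, or equivalently $\Ext^1(V,W)\neq0$. It is multiplicative in short exact sequences whenever the factors are defined. For fixed $V$ it is a section of a line bundle $\Theta_\alpha$ on $\cM(\beta)$, which depends only on $\alpha$, and does so additively. In the same way we have $\Theta_\beta$ on $\cM(\alpha)$.

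A sheaf $W$ of class $\beta$ is \emph{$\alpha$-semistable} if $\chi(\alpha,C)\geq0$ for every quotient $C$ of $W$. It is \emph{stable} if the inequality is strict for $C\neq0,W$. Likewise $V$ is \emph{$\beta$-semistable} if $\chi(K,\beta)\geq0$ for every $K\subseteq V$. If $\theta(V,W)\neq0$, then both sheaves are semistable. When $\alpha$ is full, the $\alpha$-semistable sheaves are vector bundles, and they are the semistable parabolic bundles for the weights given by the multiplicities of $\alpha$. The same holds for $\beta$.

A \emph{pair} consists of bundle classes $\alpha,\beta$ with $\chi(\alpha,\beta)=0$. It is \emph{full} if both classes are full. Let $c(\alpha,\beta)$ be the dimension of the span of the sections $\theta(V,\cdot)$, which is also that of the span of the $\theta(\cdot,W)$. We rely on the following known results. Each also holds with the two classes interchanged, by dualizing the bundles.

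\begin{theorem}\label{known}
Let $(\alpha,\beta)$ be a pair.
\begin{enumerate}
\item[(a)] The sections $\theta(V,\cdot)$, $V\in\cB(\alpha)$, span $H^0(\cB(\beta),\Theta_\alpha)$.
\item[(b)] Suppose that $\alpha$ is full and that the open substack $\cU\subseteq\cB(\beta)$ of $\alpha$-semistable bundles is nonempty. Then $\cU$ is of finite type. Its good moduli space $M_\beta$ is a normal unirational projective variety with rational singularities. The bundle $\Theta_\alpha$ descends to an ample line bundle $\Theta$ on $M_\beta$, and for $N\geq0$
\[
H^0(M_\beta,\Theta^N)=H^0(\cU,\Theta_\alpha^N)=H^0(\cB(\beta),\Theta_\alpha^N).
\]
If $\cU$ has a stable point, then $\dim M_\beta=1-\chi(\beta,\beta)$.
\item[(c)] If $\beta$ is full of rank at least $2$, then every line bundle on $\cB(\beta)$ on which the scalar automorphisms act trivially is $\Theta_\eps$ for some $\eps\in K_0(\X)$ with $\chi(\eps,\beta)=0$.
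\end{enumerate}
\end{theorem}

Part (a) is strange duality for parabolic bundles on $\PP^1$ \cite{NT,oud,brigid}. For (b) see \cite{MS,pauly,teleman}, and for (c) see \cite{LS,BH}.

Every pair can be made full. Indeed, if $W_i=W_{i+1}$ at $p$, then the condition $\phi(V_i)\subseteq W_i$ on a morphism follows from the condition with index $i+1$. If $V_i=V_{i+1}$, then the condition with index $i+1$ follows from that with index $i$. Deleting the redundant index lowers $n_p$. It changes neither the ranks nor $\RHom(V,W)$, so it preserves all the numbers $c(N\alpha,N'\beta)$.

When $c(\alpha,\beta)\geq1$, let $m(\alpha,\beta)$ and $m'(\alpha,\beta)$ be the orders of growth of $c(\alpha,N\beta)$ and $c(N\alpha,\beta)$ as $N\to\infty$. For a full pair they are $\dim M_\alpha$ and $\dim M_\beta$.

The data of \S\ref{intro} give a pair as follows. Take $V$ of rank $r$ and degree $-d$, and $W$ of rank $n-r$ and degree $d$, with complete flags $F^j_\bullet$ and $G^j_\bullet$ at $p_j$. Take $n_{p_j}=r+1$, and choose the chains so that a morphism is a map $V\to W$ carrying $F^j_a$ into $G^j_{n-r-\lambda^j_a}$ for all $a$ and $j$. Then
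\[
\chi(\alpha,\beta)=r(n-r)+dn-\textstyle\sum_j|\lambda^j|=0 .
\]
After making the pair full, the dictionary of \S\ref{intro} reads $M=M_\alpha$, $M'=M_\beta$ and $c=c(\alpha,\beta)$. Irreducible local systems correspond to stable bundles.

\subsection{Statement of the main result}
\begin{theorem}\label{tech}
Let $(\alpha,\beta)$ be a full pair with $c=c(\alpha,\beta)\geq1$, such that the general bundles of classes $\alpha$ and $\beta$ are both stable. Put $m=\dim M_\alpha$.
\begin{enumerate}
\item[(A)] If $\dim M_\beta\neq2$, then $c\geq m+1$.
\item[(B)] If $\dim M_\beta=2$, then $c\geq f(m)$.
\end{enumerate}
\end{theorem}

Part (A) and Theorem \ref{old} give Theorem \ref{second}.

\section{First applications of Theorem \ref{tech}}

\subsection{Reduction to the stable case}
The two lemmas below do not use Theorem \ref{tech}. Let $(\alpha,\beta)$ be a full pair with $c(\alpha,\beta)\geq1$. If the general bundle of class $\alpha$ is not stable, then it is an extension of semistable bundles of two fixed classes $\alpha_1,\alpha_2$ with $\chi(\alpha_i,\beta)=0$. We then say that the pair \emph{splits} into $(\alpha_1,\beta)$ and $(\alpha_2,\beta)$. We use the same word when the general bundle of class $\beta$ is not stable.

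\begin{lemma}\label{split}
Suppose that a pair with invariants $c,m$ splits into pairs with invariants $c_i,m_i$. Then $c_i\geq1$, and
\[
c_1+c_2-1\leq c\leq c_1c_2,\qquad m\leq m_1+m_2 .
\]
\end{lemma}
\begin{proof}
Suppose that $\alpha$ splits; the other case is symmetric. The stack of extensions dominates $\cB(\alpha)$, and on it $\theta(V,W)=\theta(V_1,W)\theta(V_2,W)$. So the span of the $\theta(V,\cdot)$ is the product of the two smaller spans. This gives $1\leq c\leq c_1c_2$, and Hopf's lemma gives $c\geq c_1+c_2-1$. By (E3) the same argument applies to $(N\alpha,N'\beta)$. In either case, then, $c(\alpha,N\beta)$ is at most the product of the corresponding numbers of the two smaller pairs. Hence $m\leq m_1+m_2$.
\end{proof}

The next lemma is the easy asymptotic form of Fulton's conjecture.

\begin{lemma}\label{rigid}
If $c(N\alpha,\beta)=1$ for all $N\geq1$, then $c(\alpha,N\beta)=1$ for all $N\geq1$.
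\end{lemma}
\begin{proof}
Make the pair full, and use induction on $\rk\beta$. If $\beta$ splits, the lower bound in Lemma \ref{split} gives $c(N\alpha,\beta_i)=1$, and the upper bound gives the conclusion. Otherwise the general $W$ is stable. As $M_\beta$ is a point, $\Ext^1(W,W)=0$. Then $W^{\oplus N}$ is an open point of $\cM(N\beta)$, so $c(\alpha,N\beta)=1$.
\end{proof}

\subsection{Proof of the inequality in Theorem \ref{main}}
Put $b(m)=m$ for $m\leq4$, and $b(m)=(m-1)/2+\sqrt{m-1}$ for $m\geq5$. Then $f(m)=1+\lceil b(m)\rceil$. The function $b$ is nondecreasing and $b(m)/m$ is nonincreasing, so $b$ is subadditive.

We show by induction on $\rk\alpha+\rk\beta$ that $c-1\geq b(m)$ for every pair with $c\geq1$. Make the pair full. If it splits, Lemma \ref{split} gives
\[
c-1\geq(c_1-1)+(c_2-1)\geq b(m_1)+b(m_2)\geq b(m).
\]
If it does not split, Theorem \ref{tech} applies. Finally, $M\neq\emptyset$ implies $c\geq1$ by Theorem \ref{old}.\qed

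\subsection{The bound is attained}
For $m=0$ take any problem with $c=1$. For $m=1$ take $\sigma_1^4=2$ on $\Gr(2,4)$; here $m\leq1$ by the inequality, and $m\neq0$ because $c\neq1$.

Now let $m\geq2$. Let $r\geq3$ be the least integer with $r\geq2\sqrt{m-1}$ and $r\equiv m-1\pmod2$. Then
\[
f(m)=\frac{m+1+r}{2},\qquad \Delta:=r^2-4(m-1)<4(r-1).
\]
We can write $\Delta=t_1^2+\dots+t_5^2$ with all $t_j\equiv r\pmod 2$. For even $r$ this is the four squares theorem. For odd $r$ we have $\Delta\equiv5\pmod8$, and $\Delta-2$ is a sum of three odd squares.

Put $w_j=(r-t_j)/2\in[0,r]$. For even $r$ we have $\sum w_j\equiv r/2+\Delta/4\equiv0\pmod2$. For odd $r$ we make $\sum w_j$ even by changing the sign of $t_1$ if necessary. Note that
\begin{equation}\label{smallt}
\textstyle\sum|t_j|\leq\sqrt{5\Delta}<\sqrt{20(r-1)}<r+8 .
\end{equation}
Hence $\sum w_j\leq3r+3$, and so $\sum w_j\leq4r+4\leq10r-\sum w_j$. We can therefore choose $0\leq a_j\leq r-w_j$ with $\sum(w_j+2a_j)=4r+4$. Take
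\[
n=r+2,\qquad d=2,\qquad \lambda^j=(2^{a_j},1^{w_j})\quad(j=1,\dots,5).
\]

\emph{The dimension of $M$.} Each $A^{(j)}$ is a fixed scalar times a unitary involution $J_j$ of trace $t_j$, and the five scalars have product $1$. So $M$ parametrizes the solutions of $J_1\cdots J_5=I$. It is thus the moduli space of slope semistable bundles of rank $r$, degree zero and traces $t_j$ on the line with five orbifold points of order $2$. Such bundles of degree zero exist because $\sum w_j$ is even. On this curve Riemann--Roch reads
\[
\chi(A,B)=\rk A\deg B-\rk B\deg A-\tfrac14\rk A\rk B+\tfrac14\textstyle\sum_jt_j(A)t_j(B),
\]
where $t_j(A)$ is the trace of the isotropy on the fibre of $A$ at $p_j$.

Suppose that a very general bundle $V$ of our class has a proper nonzero subbundle $A$ of degree $\geq0$, and let $B=V/A$. Since $t_j(A)t_j(B)\leq t_j^2/4$, we get
\[
\chi(A,B)\leq-\frac{r-1}{4}+\frac{\Delta}{16}<0 .
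\]
This contradicts (E3). So $V$ is stable, and $\dim M=1-\chi(V,V)=1+(r^2-\Delta)/4=m$.

\emph{The Gromov--Witten number.} We pass to $\Gr(2,r+2)$. As $d$ is even, the theorem of Witten and Agnihotri identifies $c$ with the dimension of the $\mathfrak{sl}_2$ conformal block of level $r$ with weights $w_1,\dots,w_5$. So $c$ is the number of $(x,y)$ such that $(w_1,w_2,x)$, $(w_3,w_4,y)$ and $(x,y,w_5)$ are admissible. Here a triple is admissible if it satisfies the triangle inequalities and has even sum at most $2r$.

The third condition says that $x=i+j$ and $y=w_5+i-j$, for a point $(i,j)$ of the grid $[0,r-w_5]\times[0,w_5]$. The $\ell^1$-distances from this point to the four corners are $x,\ r-x,\ y,\ r-y$. The other two conditions say that these distances are at least, and are congruent modulo $2$ to, the numbers
\[
(q_1,q_2,q_3,q_4)=\tfrac12\bigl(|t_1-t_2|,\ |t_1+t_2|,\ |t_3-t_4|,\ |t_3+t_4|\bigr).
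\]
The four congruences all select the same checkerboard colour. The number of points of this colour is
\[
\tfrac12(r-w_5+1)(w_5+1)+\tfrac18\textstyle\sum_l(-1)^{q_l}.
\]
The $l$th inequality removes those at distance at most $q_l-2$ from the $l$th corner. If two adjacent corners are at distance $\ell$, then \eqref{smallt} and parity give $q_l+q_{l'}\leq\ell+2$. For opposite corners we have $q_l+q_{l'}\leq r$. So the four removed triangles are disjoint and lie within the grid, and the $l$th contains $\lfloor q_l^2/4\rfloor$ points of our colour. Therefore
\[
c=\frac{(r+2)^2-t_5^2}{8}+\sum_{l=1}^4\Bigl(\frac18-\frac{q_l^2}{4}\Bigr)
=\frac{(r+2)^2+4-\Delta}{8}=\frac{m+1+r}{2}=f(m).
\]
This completes the deduction of Theorem \ref{main}.\qed

\section{Dimension counts and genericity}\label{counts}

In this section and the next, $(\alpha,\beta)$ is a pair with $\alpha$ full and $\cU\neq\emptyset$. The letter $V$ denotes a very general sheaf of class $\alpha$, and $W$ any member of $\cU$. By Theorem \ref{known}, for all large $N$,
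\begin{equation}\label{bpf}
\text{for each $W\in\cU$, a general $V'$ of class $N\alpha$ satisfies }\RHom(V',W)=0 .
\end{equation}

\subsection{Maps and null pairs}
We consider nonzero maps $\phi\colon V\to W$ and $\psi\colon W\to\tau V$. The \emph{type} of a map is the class of its image. We put
\[
e(\phi)=\chi(\ker\phi,\coker\phi),\qquad e(\psi)=\chi(\ker\psi,\coker\psi).
\]
We call $(\phi,\psi)$ a \emph{null pair} if $\psi\circ\phi=0$ and $\tau\phi\circ\psi=0$. By Serre duality, $\phi$ belongs to a null pair if and only if $\Ext^1(\ker\phi,\coker\phi)\neq0$. The same criterion holds for $\psi$.

\begin{lemma}\label{nonneg}
We have $e(\phi)\geq0$ and $e(\psi)\geq0$.
\end{lemma}
\begin{proof}
Take $V'$ as in \eqref{bpf}. By (E3) it has a subsheaf $K'$ of class $N[\ker\phi]$. The space $\Ext^1(K',\coker\phi)$ is a quotient of $\Ext^1(V',W)=0$, so $e(\phi)\geq0$. Likewise $V'$ has a quotient $I'$ of class $N[\tau^{-1}\coker\psi]$, and $\Hom(I',\ker\psi)\subseteq\Hom(V',W)=0$. So $Ne(\psi)=-\chi(I',\ker\psi)\geq0$.
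\end{proof}

By a \emph{family} we mean an irreducible locally closed substack of the stack of all maps $\phi$, of all maps $\psi$, or of all null pairs, which lies over $\cM(\alpha)\times\cU$ and dominates $\cM(\alpha)$. Its \emph{excess} is its dimension minus that of $\cM(\alpha)\times\cU$.

\begin{lemma}\label{excess}
The stack of maps $\phi$ of a given type is smooth and irreducible, of excess $-e(\phi)$. The same holds for $\psi$. The stack of null pairs of given types has excess $-e(\phi)-e(\psi)$.
\end{lemma}
\begin{proof}
A map $\phi$ is specified by its kernel, image and cokernel, of classes $\kappa,\gamma,\nu$, together with two extensions. By (E1) and (E2), these data form a smooth irreducible stack of dimension
\[
-\chi(\kappa,\kappa)-\chi(\gamma,\gamma)-\chi(\nu,\nu)-\chi(\gamma,\kappa)-\chi(\nu,\gamma).
\]
Adding $\chi(\alpha,\alpha)+\chi(\beta,\beta)$ gives $\chi(\alpha,\beta)-\chi(\kappa,\nu)=-e(\phi)$. The case of $\psi$ is identical, since $\chi(\beta,\tau\alpha)=0$.

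For a null pair put $I=\im\phi$ and $J=\tau^{-1}\im\psi$. Then $V$ has a filtration with successive quotients $J,A,I$, and $W$ has one with successive quotients $I,B,\tau J$. Conversely, two such filtered sheaves define a null pair. Counting in the same way gives the excess
\[
\chi(J,J)+\chi(I,I)+\chi(J,A)+\chi(A,I)+\chi(I,B)-\chi(J,B).
\]
This is minus the sum of $e(\phi)=\chi(J+A,B+\tau J)$ and $e(\psi)=-\chi(A+I,I+B)$.
\end{proof}

\begin{corollary}\label{exc}
Every family has excess at most zero. If a family of null pairs has excess zero, then its general member has $e(\phi)=0$. Moreover $c(\alpha,\beta)\geq1$.
\end{corollary}
\begin{proof}
The first two assertions follow from the two lemmas. If $\Hom(V,W)$ were nonzero for general $V$ and $W$, the maps $\phi$ would form a family of positive excess.
\end{proof}

The last assertion recovers the hard direction of Theorem \ref{old}.

\subsection{Local constancy}
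Let $\Sub_\kappa(V)$ and $\Quot_\nu(W)$ be the projective schemes of subsheaves of class $\kappa$ and of quotients of class $\nu$.

\begin{lemma}\label{const}
Suppose that $\chi(\kappa,\nu)=0$. Then the zero locus of $\theta(K,C)$ is a union of connected components of $\Sub_\kappa(V)\times\Quot_\nu(W)$.
\end{lemma}
\begin{proof}
We may assume that both schemes are nonempty. It suffices to show that $\Theta_\kappa$ has degree zero on every curve in $\Quot_\nu(W)$, and that $\Theta_\nu$ has degree zero on every curve in $\Sub_\kappa(V)$.

Take $V'$ as in \eqref{bpf}. For every $K'\subseteq V'$ of class $N\kappa$ and every $C\in\Quot_\nu(W)$ we have $\Ext^1(K',C)=0$, so $\theta(K',C)\neq0$. Such a $K'$ exists by (E3). Hence $\Theta_\kappa^N$ is trivial on $\Quot_\nu(W)$, and $\Theta_\nu$ is trivial on $\Sub_{N\kappa}(V')$.

Now let a smooth projective curve $B$ map to $\Sub_\kappa(V)$. Choose a smooth chart $T$ of $\cM(N\alpha)$ through $V^{\oplus N}$. The rule $K\mapsto K^{\oplus N}$ maps $B$ to the fibre over $V^{\oplus N}$ of the relative scheme $\Sub_{N\kappa}\to T$. This morphism is a submersion along the image of $B$, by (E2) and (E3). Since $B$ is compact, the map is homotopic to a continuous map into the fibre over a nearby general point $V'$. There $\Theta_\nu$ is trivial. Its pullback to $B$ is the $N$th power of the bundle in question, which therefore has degree zero.
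\end{proof}

\section{The main technical result}\label{sing}

We keep the notation of Section \ref{counts}, and assume in addition that the general member of $\cU$ is stable. Let $D_V\subset\cU$ be the zero scheme of $\theta(V,\cdot)$.

\begin{theorem}\label{normal}
For very general $V$, the divisor $D_V$ is normal. Outside a closed subset of codimension at least $3$ in $D_V$, it is either smooth or \'etale locally the product of a smooth variety with the surface $xz=y^2$.
\end{theorem}

The proof rests on the following improvement of Lemma \ref{nonneg}.

\begin{proposition}\label{key}
Every null pair has $e(\phi)\geq1$ and $e(\psi)\geq1$.
\end{proposition}

\subsection{Proof of Proposition \ref{key}}
Suppose first that some null pair has $e(\psi)=0$. The maps of the same type as $\psi$ form a smooth family of excess zero. Those which belong to null pairs form the zero locus of $\theta(\ker\psi,\coker\psi)$. A component of this locus through the given map has excess at least $-1$, and it dominates $\cM(\alpha)$ because $V$ is very general. Over it lies a family of null pairs of excess at least zero. By Corollary \ref{exc}, some null pair has $e(\phi)=0$. So it suffices to exclude this last possibility.

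Call a class $\gamma$ \emph{bad} if some null pair has $\phi$ of type $\gamma$ and $e(\phi)=0$. Only finitely many types of $\phi$ occur, since $\cU$ is of finite type. Order the classes by writing $\gamma'\leq\gamma$ if $\gamma-\gamma'$ is the class of a sheaf. Assume that a bad class exists, and let $\gamma$ be a minimal one. Put $\kappa=\alpha-\gamma$ and $\nu=\beta-\gamma$, so that $\chi(\kappa,\nu)=0$.

The family $\cH$ of all maps of type $\gamma$ has excess zero. Its general member does not belong to a null pair, for otherwise there would be a family of null pairs of positive excess. In particular
\begin{equation}\label{generic}
\theta\text{ is not identically zero on }\cM(\kappa)\times\cM(\nu).
\end{equation}
Let $Z\subset\cM(\alpha)\times\cU$ be the closure of the image of $\cH$. Its codimension $h\geq1$ is the dimension of the general fibre of $\cH\to Z$.

\emph{Step 1: we have $h=1$.} Let $(V,W)$ be a very general point of $Z$, and put $H=\Hom(V,W)$. Since no family has positive excess, $\dim H=h$. So the maps of type $\gamma$ form a dense open subset $H^\circ\subset H$, and by specialization every map in $H$ has type $\leq\gamma$. The space $H'=\Hom(W,\tau V)=\Ext^1(V,W)^*$ also has dimension $h$.

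A tangent vector $(\xi,\eta)\in\Ext^1(V,V)\oplus\Ext^1(W,W)$ to $Z$ satisfies $\eta\phi-\phi\xi=0$ for all $\phi\in H$. By Serre duality, the bilinear map
\[
H\times H'\ni(\phi,\psi)\longmapsto(-\psi\circ\phi,\ \tau\phi\circ\psi)
\]
therefore takes its values in the conormal space of $Z$, which has dimension $h$.

Suppose that $h\geq2$. The zero locus of this map in $\PP(H)\times\PP(H')$ is then nonempty, of dimension at least $h-2$. So there is a family of null pairs over $Z$ of excess at least zero. By Corollary \ref{exc}, some $\phi_1\in H$ has bad type, and $\phi_1\in H^\circ$ by the minimality of $\gamma$. The connected set $H^\circ$ maps to $\Sub_\kappa(V)\times\Quot_\nu(W)$. Lemma \ref{const} now shows that every $\phi\in H^\circ$ belongs to a null pair. This contradicts what we proved about the general member of $\cH$. Hence $h=1$.

\emph{Step 2: a moving divisor.} Let $\cP=\cE(\gamma,\nu)\times_{\cM(\beta)}\cU$ be the stack of quotients $W\to C$ of class $\nu$ with $W\in\cU$. It is smooth, irreducible and proper over $\cU$. As $M_\beta$ is projective, every regular function on $\cP$ is constant. Let $Y\subseteq\cU$ be the image of $\cP$. Since $Z\subseteq\cM(\alpha)\times Y$ and $h=1$,
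\begin{equation}\label{cases}
\text{either $Y=\cU$, or $Y$ is a divisor and $Z=\cM(\alpha)\times Y$.}
\end{equation}

Fix a large $N$, to be specified in Step 3. Take a very general $V'$ of class $N\alpha$ and a subsheaf $K'\subseteq V'$ of class $N\kappa$. Then $\sigma=\theta(K',\cdot)$ is a section of $\Theta_\kappa^N$ on $\cP$. It is nonzero over the complement of $D_{V'}$, and this complement meets $Y$ by \eqref{bpf}.

We claim that $\sigma$ has zeros. Otherwise $\Theta_\kappa^N$ is trivial on $\cP$, and every section of $\Theta_\kappa$ with a zero vanishes identically. As $\gamma$ is bad, this applies to $\theta(K,\cdot)$ for some $K\in\Sub_\kappa(V)$. By Lemma \ref{const}, it applies to every $K$ in a connected component of $\Sub_\kappa(V)$. But $V$ is very general, so this component meets the dense open substack of $\cE(\kappa,\gamma)$ where $\theta(K,\cdot)\not\equiv0$, which is given by \eqref{generic}. This contradiction proves the claim.

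Let $Y'\subset Y$ be the image of the zero locus of $\sigma$. By \eqref{bpf} and (E3), each point of $Y$ has a neighbourhood over which some section $\theta(K'',\cdot)$ trivializes $\Theta_\kappa^N$. The ratio $\sigma/\theta(K'',\cdot)$ is a regular function, so it descends to the Stein factorization of $\cP\to Y$. By Krull's principal ideal theorem, $Y'$ has pure codimension one in $Y$. Also $Y'\subseteq D_{V'}$.

\emph{Step 3: no member of $Y$ is stable.} Each $W\in Y'$ has a quotient $C$ of class $\nu$ with $\Ext^1(K',C)\neq0$. This gives a nonzero map
\[
\psi\colon W\to C\to\tau K'\subseteq\tau V' .
\]
Its kernel is nonzero because $\gamma\neq0$. Its image is a vector bundle, because $V'$ is one.

Fix a component of $Y'$. It has codimension at most $2$ in $\cU$, and maps $\psi$ of one type $\delta$ occur over a dense subset of it. Apply Lemma \ref{excess} to the pair $(N\alpha,\beta)$, and note that $\psi$ can be rescaled. We find that $e(\psi)+1\leq2$, that is,
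\begin{equation}\label{bigN}
N\chi(\alpha,\delta)-\chi(\beta-\delta,\delta)\leq1 .
\end{equation}

Up to multiples of $[\cO_x]$, there are finitely many bundle classes $\delta$ of rank at most $\rk\beta$. Both $\chi(\alpha,\delta)$ and $\chi(\beta-\delta,\delta)$ are affine linear in the multiple, and the first is strictly increasing. So there is a constant $a$, depending only on $\alpha$ and $\beta$, such that
\[
\chi(\beta-\delta,\delta)\leq a\bigl(1+\chi(\alpha,\delta)\bigr)\qquad\text{whenever }\chi(\alpha,\delta)\geq0 .
\]
Take $N\geq2a+2$. Then \eqref{bigN} forces $\chi(\alpha,\delta)=0$, so $W$ is not stable.

Thus $Y'$ lies in the closed substack $\cU^{\mathrm{ns}}$ of non-stable bundles. If $Y\not\subseteq\cU^{\mathrm{ns}}$, then the components of $Y'$ are among the finitely many components of $Y\cap\cU^{\mathrm{ns}}$. By \eqref{bpf} none of these lies in $D_{V'}$, a contradiction. So $Y\subseteq\cU^{\mathrm{ns}}$.

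\emph{Step 4: conclusion.} We have assumed that $\cU^{\mathrm{ns}}\neq\cU$. By \eqref{cases}, $Y$ is therefore a component of $\cU^{\mathrm{ns}}$, and $\theta$ vanishes on $\cM(\alpha)\times Y$. But $\cU^{\mathrm{ns}}$ is the union of the images of finitely many irreducible stacks, each consisting of all extensions of semistable bundles of two given classes. So a general $W\in Y$ is an extension of general semistable bundles $W_1$ and $W_2$. By Corollary \ref{exc}, applied to their classes,
\[
\theta(V,W)=\theta(V,W_1)\,\theta(V,W_2)\neq0
\]
for general $V$. This is the desired contradiction.\qed

\subsection{Proof of Theorem \ref{normal}}
By Proposition \ref{key} and Lemma \ref{excess}, null pairs have excess at most $-2$. The two maps can be rescaled independently. So, for our very general $V$, the bundles $W$ which carry a null pair lie in a closed substack of codimension at least $4$ in $\cU$. Let $W\in D_V$ lie outside it, and put $h=\dim\Hom(V,W)$.

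Near $W$, the complex $\RHom(V,\cdot)$ is given by an $h\times h$ matrix of functions vanishing at $W$, with determinant $\theta(V,\cdot)$. Its derivative at $W$ is dual to
\[
\mu\colon\Hom(V,W)\otimes\Hom(W,\tau V)\to\Hom(W,\tau W),\qquad\phi\otimes\psi\mapsto\tau\phi\circ\psi .
\]
We claim that $\mu$ kills no nonzero decomposable tensor. Suppose that $\tau\phi\circ\psi=0$, and put $u=\psi\circ\phi$ and $K=\ker u$. Then $\tau u\circ u=0$, so $u$ comes from $\Hom(V/K,\tau K)=\Ext^1(K,V/K)^*$. This space is zero by (E3). So $(\phi,\psi)$ would be a null pair, which proves the claim.

If $h=1$, it follows that $D_V$ is smooth at $W$. Now let $W$ be a general point of a component $\Gamma$ of the locus $h\geq2$, and suppose that $\Gamma$ has codimension at most $3$ in $\cU$. The image of $\mu$ lies in the conormal space of $\Gamma$, so Hopf's lemma gives $2h-1\leq\operatorname{codim}\Gamma\leq3$. Hence $h=2$, the codimension is $3$, and $\ker\mu$ is spanned by a tensor of rank two.

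In suitable bases, the linear part of our matrix is then symmetric, with three independent entries. The matrix vanishes along $\Gamma$, so its determinant has a nondegenerate double point transversally to $\Gamma$. This gives the local description. Normality follows from Serre's criterion.\qed

\section{Recovering a bundle from its theta sheaf}\label{recover}

Assume now the hypotheses of Theorem \ref{tech}, and that $m\geq1$. By Lemma \ref{rigid} we have $\dim M_\beta\geq1$, and hence $\rk\beta\geq2$. Let $\cW$ be the universal sheaf over $\cM(\beta)$, and put $\Phi(V)=\RHom(V,\cW)$. If $\chi(V,\beta)=0$ and $\theta(V,\cdot)\neq0$, then $\Phi(V)=F_V[-1]$, where $F_V$ is locally the cokernel of an injective square matrix. We call $F_V$ the \emph{theta sheaf} of $V$.

\begin{proposition}\label{faithful}
There is a full class $\alpha'$ with $\chi(\alpha',\beta)=0$ and the following properties.
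\begin{enumerate}
\item[(i)] The stack of $\alpha'$-semistable sheaves of class $\beta$ is $\cU$. Its general member is $\alpha'$-stable, and $\Theta_{\alpha'}\cong\Theta_\alpha$ on $\cU$.
\item[(ii)] A general $V'$ of class $\alpha'$ has $\End(V')=\CC$ and $\dim\Ext^1(V',V')\geq m$.
\item[(iii)] For such $V'$, the map $\Ext^1(V',V')\to\Ext^1_{\cU}(F_{V'},F_{V'})$ is injective.
\end{enumerate}
\end{proposition}

The change of class is needed to remove the divisors of unstable bundles.

\subsection{Unstable divisors}
The complement of $\cB(\beta)$ in $\cM(\beta)$ has codimension at least $2$. Indeed, by (E2), the sheaves containing a simple torsion sheaf of class $T$ have codimension at least $-\chi(T,\beta-T)$. This is $\rk\beta$ at an ordinary point, and $1$ plus a multiplicity of $\beta$ at a point with $n_p\geq2$.

\begin{lemma}\label{eff}
Suppose that $\chi(\eps,\beta)=0$ and that $\Theta_\eps$ has a nonzero section on $\cB(\beta)$. Then $\eps$ is zero or a bundle class. In particular, $\Theta_\eps$ is trivial only for $\eps=0$.
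\end{lemma}
\begin{proof}
The section extends to $\cM(\beta)$. Choose a bundle $W$ at which it is nonzero. For a quotient $C=W/F$, the Hilbert--Mumford inequality for the degeneration of $W$ to $F\oplus C$ gives $\chi(\eps,C)\geq0$. As $\beta$ is full, every simple torsion sheaf is a quotient of $W$. So the rank and the multiplicities of $\eps$ are nonnegative. If the rank is zero, then $\eps$ is a multiple of $[\cO_x]$, and $\chi(\eps,\beta)=0$ forces $\eps=0$. For the last assertion, apply this to $\pm\eps$.
\end{proof}

Let $Y_1,\dots,Y_k$ be the components of codimension one of $\cB(\beta)\setminus\cU$, where possibly $k=0$. By Theorem \ref{known}(c), $\cO(Y_i)=\Theta_{\eps_i}$ for some $\eps_i$. Regular functions on $\cU$ are constant, so every nonnegative combination of the $Y_i$ is the only member of its linear system. By Lemma \ref{eff} and Theorem \ref{known}(a), $\eps_i$ is a bundle class, and a general $E_i$ of this class has $\operatorname{div}\theta(E_i,\cdot)=Y_i$.

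The bundle $E_i$ is $\beta$-stable. Otherwise $\theta(E_i,\cdot)$ would be a product of two theta functions, one of them without zeros, contrary to Lemma \ref{eff}.

For $k\geq1$ put $\eps=\sum\eps_i$. By Lemma \ref{rigid}, the moduli spaces of $\beta$-semistable bundles of the classes $\eps_i$ and $\eps$ are points. So $\Ext^1(E_i,E_i)=0$. Moreover, after renumbering, a very general bundle of class $\eps$ has a filtration with successive quotients $E_1,\dots,E_k$. By (E3) we have $\sum_{i\leq t<j}\chi(E_i,E_j)\geq0$ for each $t$. Every term is $\leq0$, since the $E_i$ are distinct stable bundles. Hence
\[
\RHom(E_i,E_j)=0\qquad\text{for }i<j .
\]

Let $\cA\subseteq\coh\X$ be the category of sheaves $A$ with $\RHom(E_i,A)=0$ for all $i$. It is closed under kernels, cokernels and extensions. For $k=0$ it is $\coh\X$.

For $k\geq1$, the category $\cA$ is equivalent to the category of representations of a quiver $Q$ without oriented cycles. Indeed, the perpendicular category of an exceptional bundle has this form, by a theorem of H\"ubner and Lenzing (see \cite{meltzer}). So does the perpendicular category of an exceptional representation of such a quiver \cite{GL2}. The equivalence is $A\mapsto(\Hom(P_v,A))_v$, where the $P_v$ are the indecomposable projectives of $\cA$. It is compatible with families.

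Let $\cM_\cA\subseteq\cM(\beta)$ be the open substack of objects of $\cA$. It is the complement of the closures of the $Y_i$. Thus
\begin{equation}\label{codim2}
\cM_\cA\setminus\cU\text{ has codimension at least $2$.}
\end{equation}

\subsection{Proof of (i) and (ii)}
Let $V_0$ be stable of class $\alpha$. It is none of the $E_i$, because $m\geq1$. For $t=1,\dots,k$ form the universal extension
\[
0\to V_{t-1}\to V_t\to E_t\otimes\Ext^1(E_t,V_{t-1})\to0 .
\]
We have $\Hom(E_t,V_{t-1})=0$, since $V_{t-1}$ is filtered by stable bundles other than $E_t$. By induction $\RHom(E_i,V_t)=0$ for $i\leq t$. So $V_k\in\cA$. Let $\alpha'=\alpha+\sum k_i\eps_i$ be its class. This class is full, as $k_i\geq0$.

The quotient $V_k/V_0$ is filtered by the $E_i$. Therefore $\RHom(V_k,V_k)=\RHom(V_0,V_k)$ and $\Hom(V_0,V_k/V_0)=0$. It follows that $\End(V_k)=\CC$, and that $\Ext^1(V_0,V_0)$ injects into $\Ext^1(V_k,V_k)$. By semicontinuity, a general $V'$ of class $\alpha'$ lies in $\cA$ and satisfies (ii).

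On $\cM_\cA$ the sections $\theta(E_i,\cdot)$ identify $\Theta_{\alpha'}$ with $\Theta_\alpha$. For a quotient $C$ of $W\in\cU$ we have $\Ext^1(E_i,C)=0$, so $\chi(\alpha',C)\geq\chi(\alpha,C)$. Thus $\alpha$-semistability implies $\alpha'$-semistability, and likewise for stability.

Conversely, let $W$ be $\alpha'$-semistable. Then some section of $\Theta_{\alpha'}^N$ on $\cB(\beta)$ is nonzero at $W$. By Theorem \ref{known}(b), this section is the product of $\prod\theta(E_i,\cdot)^{Nk_i}$ with a section of $\Theta_\alpha^N$. Hence $W\in\cU$, by Theorem \ref{known}(a). This proves (i).

We also record the following, for $W\in\cM_\cA$:
\begin{equation}\label{Asemi}
W\in\cU\iff\chi(\alpha',W_1)\leq0\text{ for all subobjects $W_1\subseteq W$ in $\cA$.}
\end{equation}
Only the implication from right to left for $k\geq1$ needs proof. By King's theorem \cite{king}, the condition gives a section of $\Theta_{\alpha'}^N=\Theta_\alpha^N$ on $\cM_\cA$ which is nonzero at $W$. On $\cU$, and hence on $\cM_\cA$, this section is a combination of theta functions of bundles of class $N\alpha$. One of them is nonzero at $W$, so $W\in\cU$.

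\subsection{Proof of (iii)}
Part (iii) follows from the next two lemmas, in which $V'\in\cA$ is a bundle of class $\alpha'$.

\begin{lemma}
The map $\Ext^1(V',V')\to\Ext^1_{\cM_\cA}(\Phi V',\Phi V')$ is injective.
\end{lemma}
\begin{proof}
Suppose that $k=0$. Choose a sheaf $W''$ of class $\beta-[\cO_x]$, and let $\cO_\Delta$ be the direct image of $\cO_\X$ under the diagonal of $\X$. The family $(W''\boxtimes\cO_\X)\oplus\cO_\Delta$ on $\X\times\X$ defines a morphism $\X\to\cM(\beta)$. The pullback of $\Phi(V')$ has the dual bundle $V'^{\vee}$ as a direct summand, functorially in $V'$. This proves injectivity.

Suppose that $k\geq1$. Then $\cM_\cA=[R/G]$, where $R$ is a space of representations of $Q$ and $G$ is a product of general linear groups. The $\Phi(P_v)$ are the tautological vector bundles.

None of them is zero. Otherwise $\chi(P_v,\beta)=0$, and $\theta(P_v,\cdot)$ would vanish only on the $Y_i$. By Lemma \ref{eff}, the class of $P_v$ would be a combination of the $\eps_i$. This would give $\chi(P_v,P_v)=0$, whereas $\chi(P_v,P_v)=1$.

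There are no higher Ext groups between the $\Phi(P_v)$, since $R$ is affine and $G$ is reductive. The morphisms between them are spanned by the paths of $Q$ \cite{LP}. Distinct paths between two vertices give nonzero maps of different multidegrees in the arrows, so they are linearly independent. Thus $\Phi$ is fully faithful on projectives, and hence on the bounded derived category of $\cA$.
\end{proof}

\begin{lemma}\label{quant}
Restriction from $\cM_\cA$ to $\cU$ is an isomorphism on $\Ext^*(\Phi V',\Phi V')$.
\end{lemma}
\begin{proof}
For $W\in\cM_\cA$ let $a(W)$ be the maximum of $\chi(\alpha',W_1)$ over the subobjects $W_1\subseteq W$ in $\cA$. By \eqref{Asemi}, $\cU$ is the locus $a=0$.

The maximizing subobjects are closed under intersection, and there is a least one, $W_1$. (For $k=0$, a strict inclusion of maximizers changes the rank, since $\alpha'$ is full.) Put $W_2=W/W_1$. The subobject $W_1$ is characterized by two open conditions: $\chi(\alpha',\cdot)$ is positive on the nonzero quotients of $W_1$ in $\cA$, and nonpositive on the subobjects of $W_2$ in $\cA$. In particular $\Hom(W_1,W_2)=0$.

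The loci $a\leq a_0$ are open and of finite type. Under a specialization which does not increase $a$, the class of $W_1$ can only decrease. So the classes $(\beta_1,\beta_2)$ of $(W_1,W_2)$ divide $\cM_\cA\setminus\cU$ into locally closed strata $\Sigma$, which can be added to $\cU$ one at a time, through open substacks.

By (E2), $\Sigma$ is the preimage in $\cE(\beta_1,\beta_2)$ of an open substack $\Sigma_0\subseteq\cM(\beta_1)\times\cM(\beta_2)$. Its normal bundle $\cN$ is the pullback of the bundle $\Ext^1(W_1,W_2)$ on $\Sigma_0$. By \eqref{codim2}, $\rk\cN\geq2$.

It suffices to show that $\mathcal G=(\Phi V')^\vee\otimes\Phi V'$ has no cohomology with supports in any $\Sigma$. That cohomology is filtered, with graded pieces shifts of
\[
R\Gamma\bigl(\Sigma,\ \mathcal G|_\Sigma\otimes\det\cN\otimes\Sym^j\cN\bigr),\qquad j\geq0 .
\]
Quasi-coherent complexes on $\Sigma_0$ are graded by the weights of the scalar automorphisms of $W_2$, and only weight zero contributes to cohomology. The bundle $\cN$ has weight $1$. The complex $\mathcal G|_\Sigma$ is filtered by pullbacks of complexes of weights $-1,0,1$. The derived direct image of $\cO_\Sigma$ has weights $\geq0$, because $\Sigma\to\Sigma_0$ is the vector bundle stack of $\RHom(W_2,W_1)[1]$, which has weight $-1$. So all the weights which occur are at least $\rk\cN-1>0$, and the cohomology vanishes.
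\end{proof}

\section{Proof of Theorem \ref{tech}}\label{final}

The case $m=0$ is trivial, so we keep the assumptions of Section \ref{recover}. Put
\[
g=h^2(M_\beta,\Theta^{-1}).
\]

\subsection{The fibres of the theta map}
\begin{proposition}\label{fibre}
We have $m\leq c-1+g$.
\end{proposition}
\begin{proof}
Take $\alpha'$ as in Proposition \ref{faithful}. Let $T$ be a smooth variety parametrizing general bundles of class $\alpha'$, with bijective Kodaira--Spencer maps. Then $\dim T\geq m$. By Corollary \ref{exc} and Proposition \ref{faithful}(i), the rule $V\mapsto D_V$ defines a morphism from $T$ to $\PP H^0(\cU,\Theta_\alpha)=\PP^{c-1}$. Let $B$ be its fibre through a very general point $V$, shrunk so that it is smooth. Then $\dim B\geq m-(c-1)$, and we must show that $\dim B\leq g$.

Write $D=D_V$, and apply Theorem \ref{normal} to $(\alpha',\beta)$. Let $D^{\mathrm{sm}}\subseteq D^\circ\subseteq D$, where $D^{\mathrm{sm}}$ is the smooth locus and $D^\circ$ is the open set described in that theorem. The divisor $D$ is Cohen--Macaulay and $D\setminus D^\circ$ has codimension at least $3$, so $H^1(D^\circ,\cO)=H^1(D,\cO)$.

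The direct image from $\cU$ to $M_\beta$ is exact. Also $H^1(M_\beta,\cO)=H^2(M_\beta,\cO)=0$, since $M_\beta$ is unirational with rational singularities. The sequence $0\to\Theta_\alpha^{-1}\to\cO_\cU\to\cO_D\to0$ therefore gives
\[
\dim H^1(D^\circ,\cO)=g .
\]

The theta sheaves of the members of $B$ form a sheaf $\cF$ on $B\times D$. It is a line bundle on $B\times D^{\mathrm{sm}}$, because the determinant is singular wherever the corank exceeds one. The local class groups of $B\times D^\circ$ are killed by $2$, so $\cF^{\otimes2}$ extends to a line bundle on $B\times D^\circ$. Hence the Kodaira--Spencer map of $\cF$,
\[
T_VB\longrightarrow H^1(D^{\mathrm{sm}},\cO),
\]
takes its values in the image of $H^1(D^\circ,\cO)$. It remains to show that this map is injective.

Let $\xi\in T_VB\subseteq\Ext^1(V,V)$ lie in the kernel. Then the self-extension of $F_V$ defined by $\xi$ splits on $\cU$ away from the singular locus of $D$. That locus has codimension at least $3$ in $\cU$. As $F_V$ has projective dimension at most one, it has depth at least $2$ along the locus. So the splitting extends to $\cU$, and $\xi=0$ by Proposition \ref{faithful}(iii).
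\end{proof}

If $\dim M_\beta=1$, then $g=0$ for reasons of dimension. If $\dim M_\beta\geq3$, then $g=0$ by the Kawamata--Viehweg theorem on a resolution of singularities. This proves part (A).

\subsection{The case of a surface}
Suppose that $\dim M_\beta=2$. Then $\chi(\beta,\beta)=-1$, and in particular $\beta$ is primitive. Perturb the parabolic weights generically, that is, replace the ray of $\alpha$ by a general nearby ray orthogonal to $\beta$. For the new weights every semistable bundle of class $\beta$ is stable. Their moduli space is a smooth projective rational surface $X$, with a birational morphism to $M_\beta$.

The line bundle $\det\RHom(\beta,\cW)$ has weight $-1$ for the scalars, so $X$ carries a universal bundle, again written $\cW$. Let $L$ be the pullback of $\Theta$ to $X$. It is nef and big.

\begin{lemma}\label{surface}
We have $-K_X\cdot L\geq2\sqrt{L^2}$.
\end{lemma}
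\begin{proof}
Since $\X$ has a full exceptional collection, $K_0(\X\times X)=K_0(\X)\otimes K_0(X)$. So we can write
\[
\ch\cW=\beta+\omega_1+\omega_2,\qquad\omega_i\in K_0(\X)\otimes H^{2i}(X,\mathbb Q).
\]
After twisting $\cW$ by a line bundle on $X$, we may assume that $\chi(\beta,\omega_1)=0$.

On $X\times X$, let $R=\RHom(\cW,\cW')$, where a prime refers to the second factor. It is represented by a map of vector bundles $R^0\to R^1$ with $\rk R^1=\rk R^0+1$. By stability, this map fails to be injective exactly on the diagonal. The degeneracy scheme is reduced, because $T_WX=\Ext^1(W,W)$. By the Thom--Porteous formula, the class of the diagonal is
\[
c_2(-R)=\tfrac12c_1(-R)^2-\ch_2(-R).
\]
We have $\ch R=\chi(\beta-\omega_1+\omega_2,\ \beta+\omega_1'+\omega_2')$. So $c_1(-R)=\chi(\omega_1,\beta)$ is pulled back from the first factor. The component of the diagonal in $H^2\otimes H^2$ is therefore $-\chi(\omega_1,\omega_1')$. On the diagonal itself $-R=T_X-\cO_X$, so $-K_X=\chi(\omega_1,\beta)$.

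For $H\in H^2(X,\mathbb R)$ put $u=\omega_1\cdot H\in K_0(\X)\otimes\mathbb R$. We have shown that
\[
\chi(u,u)=-H^2,\qquad\chi(u,\beta)=-K_X\cdot H,\qquad\chi(\beta,u)=0 .
\]
Choose $t\in\mathbb R$ so that $u+t\beta$ has rank zero. Then
\[
0\leq\chi(u+t\beta,\,u+t\beta)=-H^2-(K_X\cdot H)\,t-t^2 .
\]
Hence $(K_X\cdot H)^2\geq4H^2$ for every $H$. In particular $K_X\cdot H$ has constant sign on the connected component of $\{H^2>0\}$ which contains the ample classes. The sign is negative, since the canonical class of a rational surface is not pseudoeffective. This component contains $L$, and the lemma follows.
\end{proof}

Put $\ell=-K_X\cdot L$, so that $\ell\geq2$ and $\ell^2\geq4L^2$. Since $M_\beta$ has rational singularities, the Kawamata--Viehweg theorem and Riemann--Roch give
\[
g=\chi(X,L^{-1})=1+\frac{L^2-\ell}{2}.
\]
We have $h^2(X,L)=0$, because $(K_X-L)\cdot L<0$. Thus $c=h^0(X,L)\geq\chi(X,L)=g+\ell$.

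Put $v=c-g$. Then $v\geq\ell\geq2$, and
\[
8g=8+4L^2-4\ell\leq(\ell-2)^2+4\leq(v-2)^2+4 .
\]
Proposition \ref{fibre} now gives $m-1\leq2g+v-2\leq v^2/4$. Using that proposition once more,
\[
2c=(c+g)+v\geq m+1+2\sqrt{m-1}.
\]
Also $c\geq v\geq2$, which covers the case $m=1$. Hence $c\geq f(m)$. This proves part (B), and completes the proof of Theorem \ref{tech}.\qed

\begin{thebibliography}{99}
\bibitem{agni} S. Agnihotri, \emph{Quantum cohomology and the Verlinde algebra}, Ph.D. thesis, Oxford, 1995.
\bibitem{beauville} A. Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. 48 (2000).
\bibitem{bq} P. Belkale, \emph{Quantum generalization of the Horn conjecture}, arXiv preprint, 2003; J. Amer. Math. Soc. 21 (2008).
\bibitem{brigid} P. Belkale, \emph{Rigid local systems and the multiplicative eigenvalue problem}, Ann. of Math. 195 (2022).
\bibitem{BK} P. Belkale and S. Kumar, \emph{The multiplicative eigenvalue problem and deformed quantum cohomology}, Adv. Math. 288 (2016).
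\bibitem{BBFPR} P. Belmans, A.-M. Brecan, H. Franzen, G. Petrella and M. Reineke, \emph{Rigidity and Schofield's partial tilting conjecture for quiver moduli}, arXiv:2311.17003.
\bibitem{BBFR} P. Belmans, A.-M. Brecan, H. Franzen and M. Reineke, \emph{Vector fields and admissible embeddings for quiver moduli}, arXiv:2311.17004.
\bibitem{BP} P. Belmans and G. Petrella, \emph{Ample stability implies rigidity for quiver moduli}, arXiv:2610.03302.
\bibitem{BH} I. Biswas and N. Hoffmann, \emph{The line bundles on moduli stacks of principal bundles on a curve}, Doc. Math. 15 (2010).
\bibitem{DW} H. Derksen and J. Weyman, \emph{The combinatorics of quiver representations}, Ann. Inst. Fourier 61 (2011).
\bibitem{ES} G. Ellingsrud and S. A. Str\o mme, \emph{Towards the Chow ring of the Hilbert scheme of $\PP^2$}, J. Reine Angew. Math. 441 (1993).
\bibitem{GPS} A. Garber, I. Pak and Z. Slonim, \emph{On stretched Kostka polynomials}, arXiv:2611.18973.
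\bibitem{GL1} W. Geigle and H. Lenzing, \emph{A class of weighted projective curves arising in representation theory of finite dimensional algebras}, Lecture Notes in Math. 1273, Springer, 1987.
\bibitem{GL2} W. Geigle and H. Lenzing, \emph{Perpendicular categories with applications to representations and sheaves}, J. Algebra 144 (1991).
\bibitem{HL} D. Halpern-Leistner, \emph{The derived category of a GIT quotient}, J. Amer. Math. Soc. 28 (2015).
\bibitem{ik} C. Ikenmeyer, \emph{Small Littlewood--Richardson coefficients}, J. Algebraic Combin. 44 (2016).
\bibitem{king} A. D. King, \emph{Moduli of representations of finite-dimensional algebras}, Quart. J. Math. 45 (1994).
\bibitem{KTT} R. C. King, C. Tollu and F. Toumazet, \emph{Stretched Littlewood--Richardson and Kostka coefficients}, CRM Proc. Lecture Notes 34 (2004).
\bibitem{KT} A. Knutson and T. Tao, \emph{The honeycomb model of $GL_n(\CC)$ tensor products I}, J. Amer. Math. Soc. 12 (1999).
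\bibitem{KTW} A. Knutson, T. Tao and C. Woodward, \emph{The honeycomb model of $GL_n(\CC)$ tensor products II}, J. Amer. Math. Soc. 17 (2004).
\bibitem{LS} Y. Laszlo and C. Sorger, \emph{The line bundles on the moduli of parabolic $G$-bundles over curves and their sections}, Ann. Sci. \'Ecole Norm. Sup. 30 (1997).
\bibitem{laumon} G. Laumon, \emph{Un analogue global du c\^one nilpotent}, Duke Math. J. 57 (1988).
\bibitem{LP} L. Le Bruyn and C. Procesi, \emph{Semisimple representations of quivers}, Trans. Amer. Math. Soc. 317 (1990).
\bibitem{MS} V. B. Mehta and C. S. Seshadri, \emph{Moduli of vector bundles on curves with parabolic structures}, Math. Ann. 248 (1980).
\bibitem{meltzer} H. Meltzer, \emph{Exceptional vector bundles, tilting sheaves and tilting complexes for weighted projective lines}, Mem. Amer. Math. Soc. 171 (2004).
\bibitem{NT} T. Nakanishi and A. Tsuchiya, \emph{Level-rank duality of WZW models in conformal field theory}, Comm. Math. Phys. 144 (1992).
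\bibitem{oud} R. Oudompheng, \emph{Rank-level duality of conformal blocks of $GL_n$ and $SL_n$}, arXiv:0805.1738.
\bibitem{pauly} C. Pauly, \emph{Espaces de modules de fibr\'es paraboliques et blocs conformes}, Duke Math. J. 84 (1996).
\bibitem{prasad} D. Prasad, \emph{On a conjecture of King--Tollu--Toumazet for rectangular Kostka coefficients}, arXiv:2610.21921.
\bibitem{schofield} A. Schofield, \emph{General representations of quivers}, Proc. London Math. Soc. 65 (1992).
\bibitem{sherman} C. Sherman, \emph{Geometric proof of a conjecture of King, Tollu, and Toumazet}, arXiv:1505.06551.
\bibitem{teleman} C. Teleman, \emph{The quantization conjecture revisited}, Ann. of Math. 152 (2000).
\bibitem{witten} E. Witten, \emph{The Verlinde algebra and the cohomology of the Grassmannian}, in: Geometry, topology, and physics, International Press, 1995.
\end{thebibliography}
\end{document}
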